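\documentclass[onecolumn,aps,prd,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Vertex operators and the exact maximal violation of \\ the Bell-CHSH inequality in separated regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The smeared vertex operators of a chiral boson at the free-fermion point, with the usual Klein twist, are shown to be the only maximizers of the vacuum Bell-CHSH correlator for two intervals at nonzero distance. The maximum is $2\sqrt2$ times the largest eigenvalue of an explicit integral operator. This holds at every distance among observables of zero mean, and among all observables when the gap is small enough. The same problem is solved for the massive Dirac field in separated wedges. At small distance its value bounds the violation in every massive theory with a $\mathbb Z_2$ symmetry whose even sector has a larger mass gap.
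\end{abstract}

\maketitle

\section{Introduction}

Summers and Werner proved that the vacuum of a Quantum Field Theory violates the Bell-CHSH inequality \cite{Bell,CHSH} maximally in complementary wedges \cite{SW1,SW2}. Much recent work has sought explicit operators exhibiting this violation; see the review \cite{review}. Carib\'e, Guimaraes, Roditi and Sorella proposed the vertex operators of a chiral boson \cite{vertex}. Tsirelson's bound \cite{Tsirelson} has also been approached with Majorana fields \cite{DV,Majorana,diamond}, with Majorana bilinears \cite{bilinears} and with finite Weyl polynomials \cite{Weyl}.

Let Alice and Bob hold commuting von Neumann algebras $\mathcal M$ and $\mathcal N$, and write $\langle\,\cdot\,\rangle$ for the expectation value in the vacuum $\Omega$. For Hermitian dichotomic operators $A_1,A_2\in\mathcal M$ and $B_1,B_2\in\mathcal N$, set
\begin{equation}
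\langle\mathcal C\rangle=\langle A_1(B_1+B_2)+A_2(B_1-B_2)\rangle\;,\qquad \beta=\sup\langle\mathcal C\rangle\;. \label{C}
\end{equation}
Allowing Hermitian contractions does not change $\beta$, since a contraction is an average of dichotomic operators: $A=\frac12\int_{-1}^1\mathrm{sign}(A-t)\,dt$. We denote by $\beta_0$ the supremum over \emph{unbiased} settings, those with $\langle A_1\rangle=\langle A_2\rangle=0$.

The constructions above concern regions that touch. There $\beta=2\sqrt2$, and in complementary wedges this value is not attained \cite{bilinears}. Less is known when there is a gap between the regions, a case left aside in \cite{bilinears}. Clustering gives upper bounds on $\beta$ \cite{SW1,SW3}. Particular operators give lower bounds, such as the linear fields that Dudal and Vandermeersch analysed through Carleman and Hankel operators \cite{DV}. To our knowledge, no value of $\beta$ strictly between $2$ and $2\sqrt2$ has been determined for the vacuum of a relativistic field theory. The difficulty is that the supremum runs over all the operators of two infinite-dimensional algebras.

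The question addressed here is whether the vertex operators of \cite{vertex} solve this optimization problem exactly. They do. As stressed in \cite{review}, these operators carry charge and anticommute at spacelike separation. We therefore work on the sum of all charge sectors and apply a Klein twist on Bob's side, as in \cite{Majorana}. The algebras are defined in Sec.~\ref{ops}.

Both answers are expressed through the convolution operator on $L^2(\mathbb R)$
\begin{equation}
(T\phi)(u)=\int\frac{\phi(v)\,dv}{2\pi\cosh\frac{u-v}{2}}\;,\qquad \widehat{T\phi}(s)=\sech(\pi s)\,\hat\phi(s)\;. \label{T}
\end{equation}
Let $\rho(L)$ be the largest eigenvalue of the restriction of $T$ to an interval of length $L$. Let $\lambda(x)$ be the largest eigenvalue of
\begin{equation}
\mathcal K_x=e^{-\frac x2\cosh\theta}\;T\;e^{-\frac x2\cosh\theta}\;,\qquad x>0\;, \label{Kx}
\end{equation}
acting on $L^2(\mathbb R,d\theta)$. Both operators are compact and positive, and both have positive kernels. By the Perron-Frobenius theorem, their largest eigenvalues are simple and have positive eigenfunctions.

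\begin{theorem}\label{th1}
Consider the chiral boson at $\alpha^2=4\pi$, with Alice in $[a,b]$ and Bob in $[-b,-a]$, $0<a<b$. Put $L=\ln(b/a)$ and $\rho=\rho(L)$. For every $L$,
\begin{equation}
\beta_0=2\sqrt2\,\rho\;,\qquad 2\sqrt2\,\rho\le\beta\le2\sqrt2\left[\rho+2(1+\rho^{-1})(1-\rho)^2\right]\;. \label{allL}
\end{equation}
For $L\ge700$,
\begin{equation}
\beta=2\sqrt2\,\rho(L)\;. \label{exact}
\end{equation}
The suprema $\beta_0$ and \eqref{exact} are attained, and only by the smeared vertex operators \eqref{opt}. Moreover, for $L\ge8$,
\begin{equation}
\frac1{\sqrt2}<\sech\frac{\pi^2}{L+3.5}\le\rho(L)\le\sech\frac{\pi^2}{L+6}\;. \label{rhobounds}
\end{equation}
\end{theorem}

\begin{theorem}\label{th2}
Consider two wedges at distance $d>0$ in a theory with mass gap $m$, in the sense of Sec.~\ref{any}.
\begin{itemize}
\item[(i)] For every $d$, one has $\beta_0\le2\sqrt2\,\lambda(md)$, and $\beta$ obeys the upper bound in \eqref{allL} with $\rho$ replaced by $\lambda(md)$.
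\item[(ii)] Suppose that the theory has a $\mathbb Z_2$ symmetry whose even sector has mass gap $m'>m$. Then $\beta\le2\sqrt2\,\lambda(md)$ for all $d\le d_0$, where $d_0>0$ depends only on $m$ and $m'$.
\item[(iii)] For the free Dirac field of mass $m$ in $1+1$ dimensions, with the Klein twist, the bounds $2\sqrt2\,\lambda(md)$ in (i) and (ii) are attained. The only maximizers are the smeared fields \eqref{opt}, with the test function \eqref{f0m}.
\end{itemize}
\end{theorem}

Several tools are borrowed. The quantity bounded first is the maximal correlation coefficient, whose quantum version was studied by Beigi \cite{Beigi}. For noisy qubit pairs, the CHSH value over traceless observables was determined in \cite{noise}; the statements about $\beta_0$ are of the same type. The identity \eqref{heat} is standard in work on modular nuclearity \cite{BL,BDL}. The kernel \eqref{Kx} is known from the Ising model and the Painlev\'e III equation \cite{MTW,TW}.

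\section{Vertex operators and the maximal violation in separated intervals}

The argument has three steps. We first compute the correlator of the vertex operators. We then bound the correlation of two arbitrary Hermitian operators in each $n$-fermion sector, and show that $n=1$ gives the largest bound. Finally, we show that nonzero mean values cannot compensate for the loss incurred in the other sectors.

\subsection{The operators and their correlator}\label{ops}

Let $V^\alpha(x)=\,:\!e^{i\alpha\varphi(x)}\!:$, with $\alpha^2=4\pi$, act on the direct sum of the integer charge sectors of the chiral boson. By the boson-fermion correspondence \cite{CR}, this space is the Fock space of a free chiral Dirac field, with the same vacuum, and the suitably normalized $V^\alpha$ is that field. Hence
\begin{equation}
\psi_1=V^\alpha+V^{\alpha\dagger}\;,\qquad \psi_2=i\left(V^{\alpha\dagger}-V^\alpha\right)
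\end{equation}
are two anticommuting Majorana fields. We allow any number $N\ge2$ of such fields. For $f\in L^2(\mathbb R;\mathbb R^N)$ and $\hat f(k)=\int e^{ikx}f(x)\,dx$, the smeared operator is
\begin{equation}
\psi(f)=a^\dagger(\hat f)+a(\hat f)\;,\qquad \{\psi(f),\psi(g)\}=2(f,g)\;,
\end{equation}
on the fermionic Fock space over $L^2(\mathbb R_+,dk/\pi)\otimes\mathbb C^N$. Here $(\cdot,\cdot)$ is the real $L^2$ product. We write $P_n$ for the projection onto $n$ fermions, and define the parity $\Gamma=\sum_n(-1)^nP_n$ and the twisted field
\begin{equation}
\chi(g)=i\,\psi(g)\,\Gamma\;. \label{twist}
\end{equation}
The operators $\chi(g)$ are Hermitian and obey the same anticommutation relations as $\psi(g)$. They commute with $\psi(f)$ when $(f,g)=0$.

Alice's algebra $\mathcal M$ is generated by the $\psi(f)$ with $f$ supported in $[a,b]$. Bob's algebra $\mathcal N$ is generated by the $\chi(g)$ with $g$ supported in $[-b,-a]$. The vacuum is separating for both, by the Reeh-Schlieder theorem \cite{Haag}. The even parts of these algebras are unaffected by the twist. They contain the Weyl operators of the current $\partial\varphi$ and the Majorana bilinears.

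Two remarks show the scope of this setting. Any two intervals with disjoint closures on the compactified line are M\"obius equivalent to a symmetric pair, whose cross ratio is $\tanh^2(L/2)$. Also, the orthogonal map $f(x)\mapsto(\sqrt{ab}/x)f(ab/x)$ preserves both intervals and reverses the sign of the kernel $1/(x-y)$, so it turns a left-mover into a right-mover. The model with both movers in two double cones, with cocycles making the movers anticommute, is thus the case $N=4$.

For $f,g$ supported in $[a,b]$, put $g^\sharp(x)=g(-x)$. Then
\begin{equation}
\langle\psi(f)\chi(g^\sharp)\rangle=\frac i\pi\int_0^\infty\overline{\hat f(k)}\cdot\overline{\hat g(k)}\,dk=\frac1\pi\int_a^b\!\!\int_a^b\frac{f(x)\cdot g(y)}{x+y}\,dx\,dy\;. \label{carl}
\end{equation}
This is the Carleman form used in \cite{DV}. Substituting $x=\sqrt{ab}\,e^u$ and $f(x)=x^{-1/2}\phi(u)$ turns it into the form of $T$ on
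\begin{equation}
E=(-L/2,L/2)\;.
\end{equation}
Let $\phi_0>0$ be the normalized eigenfunction of eigenvalue $\rho$, and let $f_0(x)=x^{-1/2}\phi_0(u)$. For orthonormal $e_1,e_2\in\mathbb R^N$, the operators
\begin{equation}
A_j=\psi(f_0\,e_j)\;,\qquad B_{1,2}=\chi\Big(f_0^\sharp\,\frac{e_1\pm e_2}{\sqrt2}\Big) \label{opt}
\end{equation}
are Hermitian, dichotomic and unbiased. By \eqref{carl} they give
\begin{equation}
\langle\mathcal C\rangle_{\rm vertex}=2\sqrt2\,\rho\;. \label{lower}
\end{equation}

\subsection{Correlations of arbitrary operators}\label{arb}

For real $h\in C_c^\infty(a,b)$ and $n\ge1$, define
\begin{equation}
\|h\|_n^2=\int_0^\infty p^{n-1}|\hat h(p)|^2dp\;,\qquad q_n(h)=\int_0^\infty p^{n-1}\,\hat h(ip)^2\,dp\;,\qquad \rho_n=\sup_{h\neq0}\frac{q_n(h)}{\|h\|_n^2}\;.
\end{equation}
One has $\|h\|_1^2=\pi(h,h)$ and $q_1(h)=\iint h(x)h(y)(x+y)^{-1}dx\,dy$, so that $\rho_1=\rho$.

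The transforms $\hat h$ are entire and decrease rapidly in the closed upper half-plane. Rotating the contour onto the imaginary axis, where they are real, and applying the Cauchy-Schwarz inequality gives
\begin{equation}
\Big|\int_0^\infty p^{n-1}\hat h_1(p)\hat h_2(p)\,dp\Big|\le\sqrt{q_n(h_1)\,q_n(h_2)}\le\rho_n\|h_1\|_n\|h_2\|_n\;. \label{rot}
\end{equation}

We claim that, for all Hermitian $X\in\mathcal M$ and $Y\in\mathcal N$,
\begin{equation}
|\langle P_nX\Omega,P_nY\Omega\rangle|\le\rho_n\,\|P_nX\Omega\|\,\|P_nY\Omega\|\;,\qquad n\ge1\;. \label{sector}
\end{equation}
Hermitian polynomials in fields with smooth test functions supported in the open intervals are strongly dense among the Hermitian operators of each algebra. It is therefore enough to treat those.

Expand $X$ in Wick products. Taking the adjoint multiplies a Wick product of $n$ fields by $(-1)^{n(n-1)/2}$. Since $X$ is Hermitian, its part of degree $n$ is $1$ or $i$ times a real combination of Wick products. So, for each choice of the $n$ species indices, the wave function of $P_nX\Omega$ is a constant times $\hat F(k_1,\dots,k_n)$, with $F\in C_c^\infty((a,b)^n)$ real.

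On Bob's side, $Y=Y'+iY''\Gamma$, where $Y'$ and $Y''$ are Hermitian polynomials in $\psi$, even and odd respectively. The wave function of $P_nY\Omega$ is thus a constant times $\overline{\hat G(k_1,\dots,k_n)}$, with $G\in C_c^\infty((a,b)^n)$ real.

Now write $k_j=p\,t_j$, with $t_j\ge0$ and $\sum_jt_j=1$, so that $d^nk=p^{n-1}dp\,dt$. Then
\begin{equation}
\hat F(pt)=\hat F_t(p)\;,\qquad F_t(x)=\int d^nx'\;\delta\Big(x-\sum_jt_jx'_j\Big)F(x')\;.
\end{equation}
The function $F_t$ is real and smooth. It is supported in $(a,b)$ because an interval is convex. The same holds for $G_t$. We apply \eqref{rot} to $F_t$ and $G_t$, and then the Cauchy-Schwarz inequality in $t$ and in the species indices. This proves \eqref{sector}.

Since $q_{n+2}(h)=q_n(h')$ and $\|h\|_{n+2}=\|h'\|_n$, one has $\rho_{n+2}\le\rho_n$. Furthermore, $h'$ is orthogonal to the constant function, whereas $f_0$ is not. As the eigenvalue $\rho$ is simple and isolated, it follows that
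\begin{equation}
\rho=\rho_1>\rho_3\ge\rho_5\ge\dots\;,\qquad \rho_2\ge\rho_4\ge\dots\;. \label{chain}
\end{equation}

\subsection{Comparison of the one- and two-fermion sectors}

We use the identities
\begin{equation}
\|h\|_2^2=\frac12\iint_{\mathbb R^2}\frac{(h(x)-h(y))^2}{(x-y)^2}\,dx\,dy\;,\qquad q_2(h)=\iint\frac{h(x)h(y)}{(x+y)^2}\,dx\,dy\;.
\end{equation}
With $h(\sqrt{ab}\,e^u)=\phi(u)$, they become
\begin{equation}
\|h\|_2^2=(\phi,\phi)+\frac12\iint\frac{(\phi(u)-\phi(v))^2}{4\sinh^2\frac{u-v}2}\,du\,dv=(\phi,D\phi)\;,\qquad q_2(h)=\iint\frac{\phi(u)\phi(v)}{4\cosh^2\frac{u-v}2}\,du\,dv\;.
\end{equation}
The operator $D$ is the Fourier multiplier $\pi s\coth\pi s$. The multiplier of the second form is $\pi s/\sinh\pi s$, which is that of $DT$ and is at most $1$. For $0<r\le1$ we thus have
\begin{equation}
r\|h\|_2^2-q_2(h)=(\phi,\mathcal L_r\phi)=\frac12\iint k_r(u-v)\,(\phi(u)-\phi(v))^2\,du\,dv-(1-r)(\phi,\phi)\;, \label{Q}
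\end{equation}
where
\begin{equation}
\mathcal L_r=D\,(r-T)\;,\qquad k_r(t)=\frac r{4\sinh^2\frac t2}+\frac1{4\cosh^2\frac t2}>0\;.
\end{equation}

Let $w$ be bounded, smooth and positive in $E$, and zero outside $E$. For $\phi\in C_c^\infty(E)$, set $\phi^2/w=0$ outside $E$. Then
\begin{equation}
(\phi(u)-\phi(v))^2\ge(w(u)-w(v))\Big(\frac{\phi(u)^2}{w(u)}-\frac{\phi(v)^2}{w(v)}\Big)\;.
\end{equation}
Indeed, for $u,v\in E$ the difference of the two sides is $w(u)w(v)\,[\phi(u)/w(u)-\phi(v)/w(v)]^2$, and otherwise it vanishes. Inserting this in \eqref{Q} gives the ground-state inequality (see, e.g., \cite{FS})
\begin{equation}
r\|h\|_2^2-q_2(h)\ge\int_E\phi^2\;\frac{\mathcal L_rw}{w}\,du\;. \label{gs}
\end{equation}

\emph{Strict inequality for every $L$.} Take $r=\rho$ and $w=\phi_0$, extended by zero. Then $(\rho-T)w=-g$, where $g$ vanishes in $E$ and equals $Tw>0$ outside $E$. For $u\in E$,
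\begin{equation}
(\mathcal L_\rho w)(u)=-(Dg)(u)=\int_{v\notin E}\frac{g(v)\,dv}{4\sinh^2\frac{u-v}2}\;,
\end{equation}
which is bounded below by a positive constant. By \eqref{gs}, there is $c_0>0$ such that $\rho\|h\|_2^2-q_2(h)\ge c_0(\phi,\phi)\ge c_0\,q_2(h)$. Therefore $\rho_2<\rho$. Together with \eqref{chain},
\begin{equation}
\rho_n<\rho\qquad\text{for all }n\ge2\text{ and all }L\;. \label{strict}
\end{equation}

\emph{Explicit bounds.} For $c>0$, let $s=s_c$ be the positive solution of
\begin{equation}
sL+2\arctan(cs)=\pi\;.
\end{equation}
From $y-y^3/3\le\arctan y\le y$ one gets
\begin{equation}
L+2c-\tfrac23c^3s_c^2\le\pi/s_c\le L+2c\;. \label{sc}
\end{equation}
The function $\cos su$ is positive on $E$. With $\vartheta=\arctan(cs)$, it satisfies $\cos s(L/2+t)=\sin(\vartheta-st)$. Hence, for an even kernel with $k(t)=\sum_ja_je^{-\nu_jt}$ for $t>0$, and for $u\in E$,
\begin{equation}
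\int_{v\notin E}k(u-v)\cos sv\,dv=\Theta\big(\tfrac L2-u\big)+\Theta\big(\tfrac L2+u\big)\;,\qquad \Theta(\tau)=s\cos\vartheta\sum_ja_j\,e^{-\nu_j\tau}\,\frac{c\nu_j-1}{\nu_j^2+s^2}\;. \label{tail}
\end{equation}
From now on $w$ is $\cos su$ in $E$ and zero outside, and $r=\sech\pi s$.

Consider first the kernel of $T$, for which $a_j=(-1)^j/\pi$ and $\nu_j=j+\frac12$, $j\ge0$. On the whole line $T\cos su=r\cos su$, so in $E$ the function $rw-Tw$ equals \eqref{tail}. Let $L\ge8$ and $c\in\{2,3\}$. Then $s<0.28$, so $s^2<1/12$, and $(c\nu-1)/(\nu^2+s^2)$ decreases for $\nu\ge\frac32$.
\begin{itemize}
\item For $c=2$, the term $j=0$ vanishes. What remains is an alternating series with decreasing terms, the first of which is negative. Thus $Tw\ge rw$ in $E$, and $\rho\ge\sech\pi s_2$.
\item For $c=3$, the condition $s^2<1/12$ makes the term $j=0$ larger in modulus than the term $j=1$, so the series is positive. Thus $Tw\le rw$ in $E$. Pairing with $\phi_0>0$ gives $\rho\le\sech\pi s_3$.
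\end{itemize}
These bounds and \eqref{sc} prove \eqref{rhobounds}. Its first inequality is $\pi^2/11.5<\ln(1+\sqrt2)$.

Consider next the kernel $k_r$, for which $a_j=j\,(r-(-1)^j)$ and $\nu_j=j$, $j\ge1$. On the whole line $\mathcal L_r\cos su=0$, so in $E$ the function $\mathcal L_rw$ equals \eqref{tail}. Let $L\ge700$ and $c=1.1$. Then $s<0.005$ and $1-r<0.001$, and
\begin{equation}
0.09\le\frac{j\,(cj-1)}{j^2+s^2}\le1.1\;.
\end{equation}
The terms of odd $j$ are positive and carry the factor $1+r$. Those of even $j$ are negative and carry the factor $1-r$. Each odd term therefore exceeds the following even term in modulus, and $\mathcal L_rw\ge0$ in $E$. By \eqref{gs}, $\rho_2\le\sech\pi s_{1.1}$. Using \eqref{sc} once more, we obtain
\begin{equation}
\rho\ge\sech\frac{\pi^2}{L+3.99}\;,\qquad \rho_2\le\sech\frac{\pi^2}{L+2.2}\;,\qquad L\ge700\;. \label{gap}
\end{equation}

\subsection{Biased observables}

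The bounds \eqref{sector} do not constrain the products of mean values that enter \eqref{C}. These are controlled by the following lemma, which applies to any pair of commuting algebras. Let $\Gamma$ be a Hermitian unitary with $\Gamma\Omega=\Omega$, $\Gamma\mathcal M\Gamma=\mathcal M$ and $\Gamma\mathcal N\Gamma=\mathcal N$. The subscripts $e$ and $o$ denote the even and odd parts of operators and vectors.

\begin{lemma}\label{lem}
Let $0<\rho_o,\rho_e<1$. Suppose that, for Hermitian $X\in\mathcal M$ and $Y\in\mathcal N$ of zero mean, $|\langle XY\rangle|$ is at most $\rho_o\|X\Omega\|\|Y\Omega\|$ when both are odd, and at most $\rho_e\|X\Omega\|\|Y\Omega\|$ when both are even.
\begin{itemize}
\item[(a)] With $\bar\rho=\max(\rho_o,\rho_e)$, one has $\beta_0\le2\sqrt2\,\bar\rho$ and
\begin{equation}
\beta\le2\sqrt2\Big[1-\Big(\frac1{1-\bar\rho}+2+\frac2{\bar\rho}\Big)^{-1}\Big]\le2\sqrt2\left[\bar\rho+2(1+\bar\rho^{-1})(1-\bar\rho)^2\right]\;. \label{gen}
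\end{equation}
\item[(b)] If
\begin{equation}
\rho_e\ge0.95\qquad\text{and}\qquad\frac1{1-\rho_o}-\frac1{1-\rho_e}>50\;, \label{crit}
\end{equation}
then $\beta\le2\sqrt2\,\rho_o$, and any setting that attains this value is unbiased.
\end{itemize}
\end{lemma}

\noindent\emph{Proof.} Put $Y_{1,2}=(B_1\pm B_2)/\sqrt2$, so that $\{Y_1,Y_2\}=0$ and $Y_1^2+Y_2^2=2$. Put also $r_j=(A_j-Y_j)\Omega$ and $R^2=\|r_1\|^2+\|r_2\|^2$. The usual sum-of-squares identity reads
\begin{equation}
\langle\mathcal C\rangle=\sqrt2\sum_j\langle A_jY_j\rangle=2\sqrt2\,(1-R^2/4)\;. \label{sos}
\end{equation}
For unbiased settings, the hypothesis gives $\langle A_jY_j\rangle\le\bar\rho\,\|Y_j\Omega\|$. Since $\|Y_1\Omega\|+\|Y_2\Omega\|\le2$, the bound on $\beta_0$ follows.

For general settings, split $R^2=R_e^2+R_o^2$ according to parity, and define
\begin{equation}
W=\sum_j\left(\|A_{je}\Omega\|^2+\|Y_{je}\Omega\|^2\right),\quad y_j=\langle Y_j\rangle\;,\quad y^2=y_1^2+y_2^2\;,\quad \delta=1-\rho_o\;,\quad\delta_e=1-\rho_e\;.
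\end{equation}
The squared norms of the four odd parts add up to $4-W$. The hypothesis therefore gives
\begin{equation}
R_o^2\ge\delta\,(4-W)\;. \label{Ro}
\end{equation}
In the even sector we separate the vacuum component. With $a_j=\langle A_j\rangle$,
\begin{equation}
\|r_{je}\|^2\ge(a_j-y_j)^2+\delta_e\left(\|A_{je}\Omega\|^2+\|Y_{je}\Omega\|^2-a_j^2-y_j^2\right)\;.
\end{equation}
Minimizing over $a_j$ gives $(a_j-y_j)^2-\delta_ea_j^2\ge-\delta_ey_j^2/\rho_e$. Hence
\begin{equation}
R_e^2\ge\delta_e\,(W-\kappa y^2)\;,\qquad\kappa=1+1/\rho_e\;. \label{Re}
\end{equation}

It remains to bound $y$. Because $A_2^2=1$, we have $y_1=\langle A_2Y_1\Omega,A_2\Omega\rangle$. Insert $A_2\Omega=r_2+Y_2\Omega$. The term $\langle A_2Y_1Y_2\rangle$ has zero real part, since $\{Y_1,Y_2\}=0$. Thus
\begin{equation}
y_1=\mathrm{Re}\,\langle A_2Y_1\Omega,r_2\rangle\;, \label{y1}
\end{equation}
and the same holds with $1$ and $2$ interchanged. In particular $y^2\le2R^2$.

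To prove (a), use \eqref{Ro} and \eqref{Re} with $\rho_o=\rho_e=\bar\rho$. Their sum gives $R^2\ge\delta\,(4-2\kappa R^2)$. This is \eqref{gen}, by \eqref{sos}.

To prove (b), split \eqref{y1} according to parity. The even part of $A_2Y_1\Omega$ has norm at most $\|Y_1\Omega\|$. Its odd part is $Y_{1o}A_{2e}\Omega+A_{2o}Y_{1e}\Omega$, where $\|Y_{1o}\|\le\sqrt2$ and $\|A_{2o}\|\le1$. Therefore
\begin{equation}
|y_1|\le\|Y_1\Omega\|\,\|r_{2e}\|+\left(\sqrt2\,\|A_{2e}\Omega\|+\|Y_{1e}\Omega\|\right)\|r_{2o}\|\;.
\end{equation}
Adding the corresponding bound for $y_2$ and using the Cauchy-Schwarz inequality, we find
\begin{equation}
|y_1|+|y_2|\le\sqrt2\,R_e+\sqrt{3W}\,R_o\;. \label{ybound}
\end{equation}
Suppose now that $\langle\mathcal C\rangle\ge2\sqrt2\,\rho_o$, that is, $R^2\le4\delta$. Then $R_o^2\le4\delta$, and \eqref{Ro} gives $R_e^2\le\delta W$. By \eqref{ybound} and $\rho_e\ge0.95$,
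\begin{equation}
\kappa y^2\le\kappa\,(\sqrt2+2\sqrt3)^2\,\delta W\le50\,\delta W\;.
\end{equation}
So \eqref{Re} yields $\delta W\ge\delta_e(1-50\,\delta)W$. Condition \eqref{crit} says that $\delta_e(1-50\,\delta)>\delta$, and this forces $W=0$. The setting is then unbiased, and \eqref{Ro} gives $R^2=4\delta$. \hfill$\square$

\subsection{The maximal violation}\label{max}

Sum \eqref{sector} over odd $n$ and over even $n\ge2$. By \eqref{chain}, the hypothesis of Lemma~\ref{lem} holds with $\rho_o=\rho$ and with any $\rho_e\in[\rho_2,1)$. Part (a), together with \eqref{lower} and \eqref{strict}, proves \eqref{allL}.

For $L\ge700$, take $\rho_e=\sech[\pi^2/(L+2.2)]$, which exceeds $0.95$. One has
\begin{equation}
\frac1{1-\sech z}=1+\frac1{2\sinh^2(z/2)}\in\Big[\frac2{z^2}+\frac56\,,\ \frac2{z^2}+1\Big]\;.
\end{equation}
The estimates \eqref{gap} then give
\begin{equation}
\frac1{1-\rho}-\frac1{1-\rho_e}\ge\frac2{\pi^4}\left[(L+3.99)^2-(L+2.2)^2\right]-\frac16>51\;. \label{check}
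\end{equation}
Part (b) of the lemma applies. It proves \eqref{exact} and shows that every maximizer is unbiased.

Finally, let $L$ be arbitrary and let an unbiased setting give $2\sqrt2\,\rho$. Then equality holds throughout
\begin{equation}
\langle\mathcal C\rangle\le\sqrt2\sum_j\sum_{n\ge1}\rho_n\|P_nA_j\Omega\|\,\|P_nY_j\Omega\|\le\sqrt2\,\rho\sum_j\|Y_j\Omega\|\le2\sqrt2\,\rho\;.
\end{equation}
By \eqref{strict}, $A_j\Omega$ and $Y_j\Omega$ must be one-fermion vectors of unit norm.

For a Hermitian polynomial $X\in\mathcal M$, the Wick expansion shows that $P_1X\Omega=\psi(f)\Omega$, with $f$ real and supported in $[a,b]$. This extends to all Hermitian $X\in\mathcal M$, because $f\mapsto\psi(f)\Omega$ is an isometry. The same holds on Bob's side. Since $\Omega$ is separating, we conclude that $A_j=\psi(f_j)$ and $Y_j=\chi(g_j^\sharp)$.

The value $\rho$ in \eqref{carl} requires $f_j=g_j=f_0\,e_j$ with unit vectors $e_j$. The relation $\{Y_1,Y_2\}=0$ then makes $e_1$ and $e_2$ orthogonal. These are the operators \eqref{opt}, and Theorem~\ref{th1} is proved.

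\section{Massive fields and the maximal violation in separated wedges}

\subsection{A bound for any massive theory}\label{any}

Let $U(y)$ be the translations in the $(t,x)$ plane. We assume that they satisfy the spectrum condition and leave $\Omega$ invariant. Their generators are $H$ and $P$, and \emph{mass gap $m$} means that $\mathsf M=(H^2-P^2)^{1/2}\ge m$ on $\Omega^\perp$. There may be further spatial dimensions.

Let $\mathcal R$ be the algebra of the wedge $x>|t|$. We assume only that $\Omega$ is cyclic and separating for $\mathcal R$, and that $U(y)\mathcal RU(-y)\subset\mathcal R$ for $y$ in the closed wedge. With $U=U(y_d)$ and $y_d=(0,d/2)$, the two algebras satisfy
\begin{equation}
\mathcal M\subset U\mathcal RU^\dagger\;,\qquad\mathcal N\subset U^\dagger\mathcal R'U\;.
\end{equation}
A $\mathbb Z_2$ symmetry is a Hermitian unitary $\Gamma$ that fixes $\Omega$, preserves $\mathcal R$ and commutes with the translations. For upper bounds we may take both inclusions to be equalities.

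Let $\Delta=e^{-2\pi K}$ and $J$ be the modular operator and conjugation of $(\mathcal R,\Omega)$. Under these assumptions, Borchers' theorem \cite{Borchers} states that
\begin{equation}
\Delta^{it}U(y)\Delta^{-it}=U(\Lambda_{-2\pi t}\,y)\;,\qquad JU(y)J=U(-y)\;, \label{borchers}
\end{equation}
where $\Lambda_\theta$ is the boost of rapidity $\theta$.

Let $\Pi$ be a projection that commutes with the translations, with $\Delta^{it}$ and with $J$, and suppose that $\mathsf M\ge\mu>0$ on its range. Spectral projections of $\mathsf M$, and their products with $(1\pm\Gamma)/2$, have these commutation properties. We claim that, for Hermitian $X\in\mathcal M$ and $Y\in\mathcal N$,
\begin{equation}
|\langle\Pi X\Omega,\Pi Y\Omega\rangle|\le\lambda(\mu d)\,\|\Pi X\Omega\|\,\|\Pi Y\Omega\|\;. \label{mass}
\end{equation}

Write $X=UX_0U^\dagger$ and $Y=U^\dagger Y_0U$, and put $\xi=\Pi X_0\Omega$ and $\eta=\Pi JY_0J\Omega$. The vectors $\xi,\eta,U\xi,U\eta$ all arise from Hermitian elements of $\mathcal R$, so they are fixed by $J\Delta^{1/2}$. Therefore $\Pi X\Omega=U\xi$ and $\Pi Y\Omega=JU\eta=\Delta^{1/2}U\eta$, and
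\begin{equation}
\langle\Pi X\Omega,\Pi Y\Omega\rangle=\langle\Delta^{1/4}U\xi,\Delta^{1/4}U\eta\rangle\;. \label{refl}
\end{equation}
For $-\frac12<\mathrm{Im}\,t<0$, the imaginary part of $\Lambda_{-2\pi t}\,y_d$ lies in the forward cone. Both sides of $\Delta^{it}U\xi=U(\Lambda_{-2\pi t}\,y_d)\Delta^{it}\xi$ are thus analytic in this strip and continuous on its closure. At $t=-i/4$ we obtain
\begin{equation}
\Delta^{1/4}U\xi=e^{-dH/2}\zeta\;,\qquad\zeta=\Delta^{1/4}\xi\;. \label{heat}
\end{equation}
Moreover, $\|\Delta^{1/2}\xi\|=\|\xi\|$ implies $\|\xi\|=\|(\cosh\pi K)^{1/2}\zeta\|$.

By \eqref{borchers} and the Stone-von Neumann theorem, the range of $\Pi$ is a multiple of $L^2(\mathbb R,d\theta)$. In this representation $H=\mathsf M\cosh\theta$, the mass acts on the multiplicity space, and $K=\pm i\partial_\theta$. In particular $\sech\pi K=T$, and
\begin{equation}
\|\Delta^{1/4}U\xi\|\le\big\|e^{-\frac{\mu d}2\cosh\theta}\zeta\big\|\le\big\|e^{-\frac{\mu d}2\cosh\theta}\,T^{1/2}\big\|\,\|\xi\|=\lambda(\mu d)^{1/2}\,\|\xi\|\;.
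\end{equation}
The same estimate holds for $\eta$, and \eqref{mass} follows from \eqref{refl}.

Take $\Pi$ to be the projection onto $\Omega^\perp$, and apply Lemma~\ref{lem}(a) with $\Gamma=1$. This proves part (i) of Theorem~\ref{th2}.

\subsection{Small distances}

Under the hypothesis of part (ii), Eq.~\eqref{mass} allows the choice $\rho_o=\lambda(md)$ and $\rho_e=\lambda(m'd)$ in Lemma~\ref{lem}. We must check \eqref{crit} for small $d$. Put $\varepsilon(t)=-\ln\lambda(e^{-t})$.

First, $\lambda(x)=\|T^{1/2}e^{-x\cosh\theta}\,T^{1/2}\|$, while $\rho(L)=\|T^{1/2}\,1_E\,T^{1/2}\|$. Comparing the two multiplication operators gives, for every $L$,
\begin{equation}
e^{-x\cosh(L/2)}\rho(L)\le\lambda(x)\le\rho(L)+e^{-x\cosh(L/2)}\;.
\end{equation}
Set $x=e^{-t}$. Choose $L=2t-2\sqrt t$ on the left and $L=2t+2\sqrt t$ on the right. Then \eqref{rhobounds} gives
\begin{equation}
\varepsilon(t)=\frac{\pi^4}{8t^2}\,(1+o(1))\;,\qquad t\to\infty\;. \label{asym}
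\end{equation}

Second, $\varepsilon$ is convex. For $n\ge2$, with $\theta_{n+1}=\theta_1$,
\begin{equation}
\Tr\mathcal K_{e^{-t}}^{\,n}=\int d^n\theta\,\prod_{j=1}^n\frac{\exp\left[-\frac12\left(e^{\theta_j-t}+e^{-\theta_j-t}\right)\right]}{2\pi\cosh\frac{\theta_j-\theta_{j+1}}2}\;.
\end{equation}
The integrand is log-concave jointly in $(t,\theta_1,\dots,\theta_n)$. By Pr\'ekopa's theorem, marginals of log-concave functions are log-concave \cite{Prekopa}, so the trace is log-concave in $t$. The same is then true of $\lambda=\lim_n(\Tr\mathcal K^n)^{1/n}$.

Now let $md=e^{-t}$ and $\ell=\ln(m'/m)>0$. Convexity gives
\begin{equation}
\varepsilon(t-\ell)-\varepsilon(t)\ge\frac\ell t\,\big[\varepsilon(t)-\varepsilon(2t)\big]\;.
\end{equation}
Combining this with \eqref{asym} and with $(1-e^{-\varepsilon})^{-1}=\varepsilon^{-1}+\frac12+o(1)$, we find
\begin{equation}
\frac1{1-\lambda(md)}-\frac1{1-\lambda(m'd)}\ge\frac{6\,\ell\,t}{\pi^4}\,(1+o(1))\longrightarrow\infty\;.
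\end{equation}
Since $\lambda(m'd)\to1$ as well, \eqref{crit} holds for all sufficiently small $d$. This proves part (ii).

\subsection{Saturation by the Dirac field}

In bosonized language, the massive Dirac field is the soliton vertex operator of the sine-Gordon model at the free-fermion point \cite{Coleman,Mandelstam}. Only its fermionic description is needed here. It consists of $N=2$ Majorana fields of mass $m$.

At time zero, a real test function $f=(f_+,f_-)$, with components in $L^2(\mathbb R;\mathbb R^N)$, defines $\psi(f)=a^\dagger(\tilde f)+a(\tilde f)$. Here
\begin{equation}
\tilde f(\theta)=\sqrt{\frac m{2\pi}}\left[e^{\theta/2}\hat f_+(m\sinh\theta)+i\,e^{-\theta/2}\hat f_-(m\sinh\theta)\right]\;,\qquad\int|\tilde f|^2d\theta=(f,f)\;.
\end{equation}
Alice's algebra is generated by the $\psi(f)$ supported in $x\ge d/2$. Bob's is generated by the twisted fields \eqref{twist} supported in $x\le-d/2$. The assumptions of Sec.~\ref{any} hold by causality and the Reeh-Schlieder theorem. With $\Gamma$ the fermion parity, one has $m'=2m$.

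For smooth $f$ with compact support in $x>d/2$, the function $\tilde f$ is analytic and rapidly decreasing in the strip $0\le\mathrm{Im}\,\theta\le\pi$. On the middle line, $\tilde f(\theta+i\pi/2)=e^{i\pi/4}(Zf)(\theta)$, where
\begin{equation}
(Zf)(\theta)=\sqrt{\frac m{2\pi}}\int_{d/2}^\infty dx\;e^{-mx\cosh\theta}\left[e^{\theta/2}f_+(x)+e^{-\theta/2}f_-(x)\right]
\end{equation}
is real. The reflected function $g^\sharp(x)=(g_+(-x),-g_-(-x))$ has wave function $\overline{\tilde g}$. Shifting the contour to the middle line, we obtain
\begin{equation}
\langle\psi(f)\chi(g^\sharp)\rangle=i\;\overline{\int\tilde f\cdot\tilde g\;d\theta}=(Zf,Zg)\;. \label{ZZ}
\end{equation}
This extends to all square-integrable $f,g$ supported in $x\ge d/2$ by continuity. For each species, the kernel of $ZZ^\dagger$ is
\begin{equation}
\frac1{2\pi}\,\frac{2\cosh\frac{\theta+\theta'}2}{\cosh\theta+\cosh\theta'}\;e^{-\frac{md}2(\cosh\theta+\cosh\theta')}=\mathcal K_{md}(\theta,\theta')\;.
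\end{equation}
Let $\zeta_0$ be the normalized positive eigenfunction of $\mathcal K_{md}$. The form \eqref{ZZ} is then maximized by $f_0=\lambda(md)^{-1/2}Z^\dagger\zeta_0$, that is,
\begin{equation}
f_{0\pm}(x)=\sqrt{\frac m{2\pi\lambda(md)}}\int d\theta\;e^{\pm\theta/2}\,e^{-mx\cosh\theta}\,\zeta_0(\theta)\;,\qquad x\ge d/2\;. \label{f0m}
\end{equation}
With this test function, the operators \eqref{opt} give $\langle\mathcal C\rangle=2\sqrt2\,\lambda(md)$.

Uniqueness follows as in Sec.~\ref{max}, with \eqref{mass} in place of \eqref{sector}. Indeed, all states of two or more particles have $\mathsf M\ge2m$, and $\lambda(2md)\le e^{-md}\lambda(md)<\lambda(md)$. This completes the proof of Theorem~\ref{th2}. For the Dirac field, we have obtained
\begin{equation}
\beta=\langle\mathcal C\rangle_{\rm vertex}=2\sqrt2\,\lambda(md)\;,\qquad0<d\le d_0\;.
\end{equation}

\section{Remarks on the twist and on the range of validity}

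The twisted correlators can be measured with even local operators if Alice and Bob each hold one auxiliary Majorana mode, $\gamma_A$ and $\gamma_B$, in a state of definite $i\gamma_A\gamma_B$. The operators $i\gamma_A\psi(f)$ and $i\gamma_B\psi(g)$ then commute, and their correlators are $\pm\langle\psi(f)\chi(g)\rangle$. For wedges, the same twist relates the left and right algebras of the local model with scattering matrix $-1$ \cite{Lechner}.

Without such a reference, only the even algebras are available. All the upper bounds above still apply to them. For the chiral model with $L\ge700$, the first bound in \eqref{gen} applies to the even algebras with $\bar\rho=\rho_e$, and \eqref{check} places it strictly below $2\sqrt2\,\rho$. So no choice of Weyl polynomials of the current, or of Majorana bilinears, can approach the value reached by the vertex operators. The exact maximum over the even algebras is not determined here.

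Some restriction on the distance is necessary in \eqref{exact}, since $\beta\ge2$ always, while $\rho(L)\to0$ as $L\to0$. The condition $L\ge700$ describes an extremely small gap and has not been optimized, and $d_0$ has not been computed. At larger distances, what is proved is the exact value of $\beta_0$ and the two-sided estimate \eqref{allL}, together with their massive counterparts.

\end{document}
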